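\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}^+_2\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PV}{\mathcal{V}}
\newcommand{\PH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Singularities in the Johnson filtration]{Slit pillowcases and singularities of pseudo-Anosov maps in the Johnson filtration}
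\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularity data of pseudo-Anosov maps in the Torelli group of a closed surface, and in each term of the Johnson filtration. The only restriction beyond those of Masur and Smillie is that the invariant foliations are non-orientable.
In fact, the axes of these maps are dense in every non-orientable component of every stratum, and the same holds for each coset that meets the monodromy group of the component.
We also show that every such component contains a Teichm\"uller disk stabilized by ratio optimizers lying arbitrarily deep in the filtration, which answers a question of Jeffreys for closed surfaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \textbf{pseudo-Anosov map} of a closed oriented surface $S$ of genus $g \geq 2$ is a homeomorphism that stretches one measured foliation and shrinks a transverse one. Its \textbf{singularity data} consist of the numbers of prongs at the singularities of these foliations, together with whether the foliations are orientable. Masur and Smillie \cite{MS93} found all the singularity data that occur.

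A second basic invariant is the action on $H_1(S;\Z)$. The mapping classes that act trivially form the \textbf{Torelli group} $\I$. It is the first term of the \textbf{Johnson filtration} $\I = \J_1 \supset \J_2 \supset \cdots$, where $\J_k$ is the kernel of the outer action of $\Mod(S)$ on the maximal $k$-step nilpotent quotient of $\pi_1(S)$. Thurston \cite{Thu88} built pseudo-Anosov maps in $\I$ by twisting along separating curves that fill $S$. It was later shown that every symplectic matrix is induced by a pseudo-Anosov map \cite{Pap82}, and that every $\J_k$ contains one \cite{Lon86}.

Lying deep in the filtration is known to constrain the dynamics. For instance, it forces the stretch factor to be large \cite{FLM08}, \cite{MP13}. In this paper we ask how it constrains the singularities. One restriction is classical: if the foliations are orientable, then the stretch factor is, up to sign, an eigenvalue on homology, so the map is not in $\I$. We will show that there is no other.

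To state this in its strongest form, we use quadratic differentials. The nonzero holomorphic quadratic differentials over Teichm\"uller space are divided into \textbf{strata} according to their singularity data. By a \textbf{component} we mean a connected component $\Q$ of a stratum. Its \textbf{monodromy group} $\Gamma_\Q$ is its stabilizer in $\Mod(S)$. The \textbf{axis} of a pseudo-Anosov class is the set of differentials whose vertical and horizontal foliations are its two invariant foliations, up to scale. A class whose axis meets $\Q$ necessarily belongs to $\Gamma_\Q$.

\begin{thm} \label{thm:main}
Let $\Q$ be a non-orientable component, let $\gamma \in \Gamma_\Q$, and let $N=\J_k$ for some $k \geq 1$. Then a dense set of points of $\Q$ lie on axes of pseudo-Anosov elements of the coset $N\gamma$.

The same holds for every normal subgroup $N$ of $\Mod(S)$ such that $\I/(\I \cap N)$ has no nonabelian free subgroup.
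\end{thm}

The first statement is a case of the second, because $\I/\J_k$ is nilpotent (see \cite{BL94}). The second also covers the lower central and derived series of $\I$.

Our other result concerns translation lengths. For a pseudo-Anosov class $f$, let $\ell_T(f)$ be the logarithm of the stretch factor and let $\ell_C(f)$ be the stable translation length in the curve graph. By \cite{GHKL13}, the ratio $\ell_T/\ell_C$ is at least a fixed multiple of $\log g$. Classes for which it is at most a fixed multiple of $\log g$ are called \textbf{ratio optimizers}. Aougab and Taylor \cite{AT17} found ratio optimizers in every $\J_k$, and Jeffreys \cite{Jef22} raised the following question.

\begin{quest}[Jeffreys] \label{quest:jeffreys}
Which components contain a differential whose Teichm\"uller disk is stabilized by ratio optimizers lying arbitrarily deep in the Johnson filtration?
\end{quest}

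Jeffreys showed that the non-orientable hyperelliptic components do. We show that all non-orientable components do. Since the orientable ones are excluded by the restriction above, this is a complete answer for closed surfaces. We write $\Aff(q)$ for the affine group of $q$, which stabilizes its Teichm\"uller disk.

\begin{thm} \label{thm:ratio}
There is a constant $C$, independent of $g$, with the following property. Every non-orientable component contains a differential $q$ for which $\Aff(q) \cap \I$ has a free subgroup $F$ of rank two, all of whose nontrivial elements $f$ are pseudo-Anosov and satisfy
$$\ell_T(f) \leq (C \log g) \, \ell_C(f).$$
Moreover, $F \cap \J_k$ is nontrivial for every $k$.
\end{thm}

We record two consequences of Theorem \ref{thm:main}. The first is the Masur--Smillie theorem for the Johnson filtration.

\begin{cor} \label{cor:prongs}
Let $k \geq 1$, and let $p_1,\dots,p_n \geq 3$ be integers with $\sum (p_i-2)=4g-4$. If $g \geq 3$, then $\J_k$ contains a pseudo-Anosov class whose list of prong numbers is $(p_1,\dots,p_n)$. If $g=2$, this holds exactly when the unordered list is neither $(6)$ nor $(3,5)$.
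\end{cor}

\begin{cor} \label{cor:matrices}
Let $\Q$ be a non-orientable component. A matrix in $\mathrm{Sp}(2g,\Z)$ is induced by a pseudo-Anosov class whose axis meets $\Q$ if and only if it is induced by some element of $\Gamma_\Q$. In particular these matrices form a group.
\end{cor}

In the remainder of the introduction, we explain why a new source of Torelli elements is needed and outline the two proofs.

\subsection{Separating curves}

The Torelli elements in \cite{Thu88}, \cite{AT17}, and \cite{Jef22} come from flat surfaces whose horizontal and vertical cylinders are separating. Such surfaces do not exist in every stratum. By the Gauss--Bonnet formula there is a singularity on each side of a separating cylinder, so a differential with a single zero has no separating cylinder in any direction.

We use instead two periodic directions in which the cylinders may be homologically nontrivial, but have algebraic intersection number zero with each other. The two multitwists then commute on homology, and their commutator lies in $\I$.

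\subsection{Sketch of proof of Theorem \ref{thm:ratio}}

Start with a surface in $\Q$ that has a single horizontal cylinder. Non-orientability provides one saddle connection that occurs twice on the top of the cylinder and one that occurs twice on the bottom. If all other horizontal saddle connections are made short, the surface becomes a pillowcase that has been slit near its four corners and reglued.

On such a surface, trajectories in the directions $(1,1)$ and $(13,5)$ connect the slits in the same pattern, and do so along homologous arcs. This gives the vanishing of intersection numbers, however the slits are reglued. In particular we never use the classification of components. We then estimate $\ell_C$ by adapting the argument of \cite{AT17} from curves to multicurves.

\subsection{Sketch of proof of Theorem \ref{thm:main}}

We show that the surfaces just described are dense in $\Q$. The affine group of each is a lattice that meets $N$ in an infinite normal subgroup, and this proves the theorem for $\gamma=1$. For general $\gamma$, we join a small product neighborhood $U$ to $\gamma U$ by a chain of such neighborhoods, choose an element of $N$ with an axis through each overlap, and multiply large powers of these elements. A fixed point argument produces the desired axis. This last step is a version of the closing lemma; compare \cite{Ham13} and \cite{EMR19}.

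\subsection*{Outline of paper}

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:pillow} we define slit pillowcases and compute intersection numbers on them. We prove Theorem \ref{thm:ratio} in Section \ref{sec:ratio}, and Theorem \ref{thm:main} and its corollaries in Section \ref{sec:density}. Section \ref{sec:questions} lists some remaining problems.

\subsection*{Notational conventions}

\begin{itemize}
\item $S$ is a closed oriented surface of genus $g \geq 2$, and $\Q$ is a non-orientable component.
\item $i(\cdot,\cdot)$ is geometric and $\hat\imath(\cdot,\cdot)$ is algebraic intersection number.
\item For a multicurve $A$, we write $T_A$ for the product of the positive Dehn twists along its components.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection{Quadratic differentials} \label{subsec:qd}

A quadratic differential $q$ gives $S$ a singular flat metric, a vertical measured foliation $V(q)$ and a horizontal measured foliation $H(q)$. Its area is $i(V(q),H(q))$. The groups $\Mod(S)$ and $\GL$ have commuting actions on each stratum, and $\GL$ preserves each component. We use the following facts.

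\begin{enumerate}[label=(Q\arabic*)]
\item \label{Q:unique} The map $q \mapsto (V(q),H(q))$ is continuous, injective, and $\Mod(S)$-equivariant \cite{GM91}.

\item \label{Q:periods} For $q \in \Q$, let $\widehat S$ be the branched double cover on which $q$ has a square root $\omega$, and let $E_q$ be the anti-invariant part of the real first cohomology of $\widehat S$ relative to the preimage of the zeros. The \textbf{periods} $[\omega]=x+iy \in E_q \otimes \mathbb{C}$ are local coordinates on $\Q$ \cite{Vee90}. The spaces $E_q$ are identified along paths, and a path is determined by its initial point and its periods. The area is a bilinear expression $\langle x,y \rangle$, namely half the cup product.

\item \label{Q:affine} The \textbf{affine group} $\Aff(q)$ consists of the mapping classes with a representative that is affine for $q$. The derivative $D:\Aff(q) \to \mathrm{PSL}_2\R$ has finite kernel. Elements with hyperbolic derivative are pseudo-Anosov, and their invariant foliations lie in the eigendirections.

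\item \label{Q:square} If some point of $\GL \cdot q$ has rational periods, then $D\Aff(q)$ is a lattice \cite{GJ00}. On a surface with rational periods, every rational direction decomposes into cylinders with commensurable moduli, so some product of positive twists along their cores is affine and parabolic.
\end{enumerate}

Along a path on which $x$ is constant, $V$ is constant. Indeed, nearby surfaces have geodesic triangulations with the same combinatorics, and if their real periods agree then the map that is affine on each triangle preserves the vertical measured foliation. In the same way, $H$ is constant along a path on which $y$ is constant.

The next statement goes back to \cite{DH75} and \cite{KZ03}. For strata of quadratic differentials see \cite[Section 3]{Lan08}.

\begin{thm} \label{thm:onecyl}
Every component contains a differential for which the complement of the horizontal saddle connections is a single horizontal cylinder.
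\end{thm}

\begin{thm}[see {\cite[Theorem 5.3]{McM03}}] \label{thm:dominant}
Let a pseudo-Anosov map of a closed surface have stretch factor $\lambda$ and orientable foliations, whose orientations it preserves. Then $\lambda$ is a simple eigenvalue of its action on first cohomology, and every other eigenvalue has smaller modulus.
\end{thm}

\subsection{Annular projections} \label{subsec:annular}

Let $e$ be an essential simple closed curve. The vertices of the annular graph of $e$ are the arcs that cross the compactified annular cover associated to $e$, up to homotopy fixing endpoints. The distance between distinct vertices is one more than their minimal number of interior intersections.

A curve $c$ with $i(c,e)>0$ \textbf{projects} to the set of its lifts that cross this annulus. We write $d_e(c,c')$ for the diameter of the union of two projections. This satisfies the triangle inequality, and $d_e(c,c') \leq 1$ when $i(c,c')=0$.

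\begin{thm}[Masur--Minsky \cite{MM00}, Webb \cite{Web15}] \label{thm:bgi}
There is a positive integer $M$, independent of $S$, such that if $d_e(c,c')>M$, then every geodesic from $c$ to $c'$ in the curve graph has a vertex $v$ with $i(v,e)=0$.
\end{thm}

\section{Slit pillowcases} \label{sec:pillow}

\subsection{Definition} \label{subsec:pillowdefn}

Suppose $q \in \Q$ has a single horizontal cylinder. Each horizontal saddle connection occurs twice on the boundary of the cylinder. If each occurred once on the top and once on the bottom, all gluings would be translations and $q$ would be orientable. So some saddle connection occurs twice on one boundary circle. The two circles have equal length, hence the same happens on the other circle. Choose $e_0$ occurring twice on the bottom and $e_1$ occurring twice on the top.

The two copies of $e_j$ are identified by a reflection of their circle. Its two fixed points are antipodal, and they are the midpoints of the two arcs complementary to the copies of $e_j$. We call the four closed arcs obtained in this way the \textbf{gaps}. They contain all the singular points.

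After applying an upper triangular matrix, we may assume that the cylinder is $(\R/2\Z) \times [0,1]$ and that the gaps are centered at $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$. We call this the \textbf{normal form}. Set $\epsilon=\frac{1}{20}$.

\begin{defn} \label{defn:pillow}
A differential $q \in \Q$ with a single horizontal cylinder is a \textbf{slit pillowcase} if, for some choice of $e_0$ and $e_1$, each gap has length less than $2\epsilon$ in normal form. It is \textbf{rational} if its horizontal saddle connections have commensurable lengths.
\end{defn}

Both properties are invariant under $\Mod(S)$ and under upper triangular matrices in $\GL$. The normal form of a rational slit pillowcase has rational periods.

Let $q$ be a slit pillowcase in normal form. Let $G$ be the group of maps $z \mapsto \pm z+2v$ of $\R^2$, where $v \in \Z^2$. For $p \in \Z^2$, the \textbf{slit} at $p$ is the segment from $p-(\epsilon,0)$ to $p+(\epsilon,0)$. Cut the plane along all the slits and let $P$ be the quotient by $G$. This is a sphere with four boundary circles.

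Equivalently, $P$ is obtained from $(\R/2\Z) \times [0,1]$ by identifying $(x,j)$ with $(-x,j)$ whenever $j \in \{0,1\}$ and $x$ has distance at least $\epsilon$ from $\Z$. These identifications are among those that define $S$. Therefore $S$ is obtained from $P$ by gluing $\partial P$ to itself by a piecewise isometric involution $\iota$, defined away from a finite set. All singularities of $q$ lie in the image of $\partial P$.

For $p \in \Z^2$ and $|s|<\epsilon$, we write $[p,s]$ for the point of $\partial P$ given by $p+(s,0)$ on the upper side of the slit. It depends only on $s$ and on $p$ modulo $2$. Applying $z \mapsto 2p-z$, we see that $p+(s,0)$ on the lower side of the slit gives the point $[p,-s]$.

\subsection{Two directions} \label{subsec:twodir}

Let
$$w_1=(1,1), \qquad w_2=(13,5).$$
The second vector is the image of the first under the commutator of
$\left[\begin{smallmatrix} 1&2\\0&1 \end{smallmatrix}\right]$ and
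$\left[\begin{smallmatrix} 1&0\\2&1 \end{smallmatrix}\right]$.
This explains the choice, but we will verify what we need directly.

For $r=1,2$, consider the segment from $p+(s,0)$ to $p+w_r+(s,0)$. An interior point of it with integer height has first coordinate at distance at least $\frac15-\epsilon>\epsilon$ from $\Z$. So the interior misses the slits, and the segment projects to a proper arc $\alpha_r[p,s]$ in $P$. This arc is the leaf of $P$ in direction $w_r$ that starts at $[p,s]$. Since $w_1 \equiv w_2$ modulo $2$, the two arcs end at the same point
$$\sigma[p,s] := [p+(1,1),-s].$$

\begin{lemma} \label{lemma:arcs}
For $0<|s|<\epsilon$, the cycle $\alpha_2[p,s]-\alpha_1[p,s]$ is null-homologous in $P$.
\end{lemma}
\begin{proof}
The integer grid projects to four proper arcs in $P$, coming from the vertical lines of each parity and the horizontal lines of each parity. These arcs join the four boundary circles cyclically and cut $P$ into two disks. The disks are the images of the black and of the white squares of the checkerboard coloring, which is $G$-invariant. Coorient each arc from black to white. The arcs generate $H_1(P,\partial P)$, so by duality it suffices to show that $\alpha_1[p,s]$ and $\alpha_2[p,s]$ have the same algebraic intersection number with each.

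Take $p$ as the origin. The segment in direction $w_1$ crosses the grid once, on the line $x=0$ if $s<0$ and on the line $x=1$ if $s>0$. The segment in direction $w_2$ has a corresponding crossing, on the line $x=0$ if $s<0$ and on the line $x=13$ if $s>0$. The two crossings take place on the same edge of the grid, or on edges that differ by $(12,4) \in 2\Z^2$. Hence they contribute equally.

The other crossings of the second segment are with the lines $x=k$ for $1 \leq k \leq 12$, in row $\lfloor 5k/13 \rfloor$, and with the lines $y=l$ for $1 \leq l \leq 4$, in column $\lfloor 13l/5 \rfloor$. The offset $s$ does not affect these rows and columns, because $|s|<\frac15$. They are as follows.
$$\begin{array}{l|l}
k=1,3,5,7,9,11 & \text{rows } 0,1,1,2,3,4 \\
k=2,4,6,8,10,12 & \text{rows } 0,1,2,3,3,4 \\
l=1,3 & \text{columns } 2,7 \\
l=2,4 & \text{columns } 5,10
\end{array}$$
Each line of the table lists the crossings with one of the four arcs. Within a line, two crossings have the same sign exactly when their rows, or columns, have the same parity. Each line has as many even entries as odd entries, so these crossings cancel.
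\end{proof}

Now suppose $q$ is rational. By \ref{Q:square}, both directions decompose into cylinders. Let $A$ consist of one core curve from each maximal cylinder in direction $w_1$, and define $B$ in the same way for $w_2$. We choose the cores to avoid the centers and the ends of the slits.

\begin{prop} \label{prop:intersections}
For all components $a$ of $A$ and $b$ of $B$, we have
\begin{enumerate}
\item $\hat\imath(a,b)=0$, and
\item $i(a,b)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), suppose first that $b$ meets the image of $\partial P$. Then $b$ is a cyclic concatenation of arcs $\alpha_2(z_1),\dots,\alpha_2(z_n)$, where $z_j \in \partial P$ and $z_{j+1}=\iota\sigma(z_j)$. The arcs $\alpha_1(z_1),\dots,\alpha_1(z_n)$ have the same endpoints, so they form a closed nonsingular leaf $a'$ in direction $w_1$. By Lemma \ref{lemma:arcs}, $b$ is homologous to $a'$. Since $a$ and $a'$ are disjoint or equal, $\hat\imath(a,b)=0$.

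Otherwise $b$ lies in the interior of the planar surface $P$, hence separates it. The points $z$ and $\sigma(z)$ are on the same side of $b$, because the leaf $\alpha_2(z)$ joins them without meeting $b$. So each arc $\alpha_1(z)$ has algebraic intersection number zero with $b$, and so does each closed curve in $P$. This proves (1).

For (2), consider the preimage of $a$ in the slit plane. If $a$ lies in the interior of $P$, then for some $c \in \R$ the preimage contains the lines $x-y=c+2n$ for all $n \in \Z$.

If instead $a$ contains $\alpha_1[p,s]$, then for every $p' \in p+2\Z^2$ the preimage contains the segment from $p'-w_1-(s,0)$ to $p'-(s,0)$ and the segment from $p'+(s,0)$ to $p'+w_1+(s,0)$. Let $c$ be the value of $x-y$ at $p$. Joining consecutive segments along the slits gives, for each $n \in \Z$, a bi-infinite path running along the strip $|x-y-c-2n| \leq \epsilon$.

On the other hand, the preimage of $b$ contains a segment with displacement $w_2$ whose interior misses the slits. The function $x-y$ increases by $8$ along this segment. Its interior therefore crosses one of the lines or paths above, and does so away from the slits. Thus $a$ and $b$ meet. Transverse nonsingular closed geodesics in a flat metric with cone angles at least $2\pi$ bound no bigon, so $i(a,b)>0$.
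\end{proof}

\begin{cor} \label{cor:free}
If $q$ is a rational slit pillowcase, then $\Aff(q) \cap \I$ contains a nonabelian free group.
\end{cor}
\begin{proof}
By \ref{Q:square}, there are affine multitwists along $A$ and along $B$. Their derivatives are parabolic with distinct fixed points, so large powers of them generate a free group of rank two. By Proposition \ref{prop:intersections}(1), their actions on $H_1(S;\Z)$ commute. Hence the commutator subgroup of this free group lies in $\I$.
\end{proof}

\subsection{Existence}

\begin{prop} \label{prop:exist}
Let $L=240g$. Then $\Q$ contains a rational slit pillowcase for which $i(A,B) \leq 4L^2$.
\end{prop}
\begin{proof}
Take a differential as in Theorem \ref{thm:onecyl}, and choose $e_0$ and $e_1$. The horizontal saddle connections form a graph of Euler characteristic $2-2g$ with at most $4g-4$ vertices, so there are at most $6g-6$ of them. We may change their lengths to any positive values for which the top and bottom have equal length. The set of such values is convex, so this keeps us in $\Q$.

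Give length $2/L$ to each horizontal saddle connection other than $e_0$ and $e_1$. Each gap then has length less than $12g \cdot 2/L=2\epsilon$. Choose the lengths of $e_0$ and $e_1$ so that both boundary circles have length $2$. This gives a rational slit pillowcase, and in normal form its singular points have first coordinate in $\frac1L\Z$.

Crossing the cylinder in direction $\pm w_1$ or $\pm w_2$ changes the first coordinate by $\pm 1$ or $\pm\frac{13}{5}$. These numbers lie in $\frac1L\Z$, and the gluings preserve $\frac1L\Z$. Hence each maximal cylinder in either direction has horizontal width at least $1/L$.

Each point of $A \cap B$ therefore lies in its own parallelogram, cut out by two such cylinders, of area at least $L^{-2}/(\frac{13}{5}-1)$. The total area is $2$, so $i(A,B) \leq \frac{16}{5}L^2$.
\end{proof}

\section{Ratio optimizers} \label{sec:ratio}

In this section we prove Theorem \ref{thm:ratio}. Fix the surface given by Proposition \ref{prop:exist}, with its multicurves $A$ and $B$.

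\subsection{Building a free group}

Apply an element of $\GL$ so that $A$ is horizontal and $B$ is vertical. The surface is now a union of rectangles, one for each point of $A \cap B$. Changing the widths of the cylinders moves it along a path in $\Q$.

By Thurston's construction (\cite{Thu88}, see also \cite[Section 14.1]{FM12}), we can choose the widths so that all horizontal and vertical cylinders have modulus $1/\mu$. Here $\mu$ is the operator norm of the matrix $(i(a,b))_{a \subset A, b \subset B}$, so that
$$1 \leq \mu \leq i(A,B) \leq 4L^2.$$
Let $q \in \Q$ be the resulting differential. Then $T_A$ and $T_B$ belong to $\Aff(q)$.

With $M$ as in Theorem \ref{thm:bgi}, put
$$K=M+5, \qquad t=K\mu, \qquad \xi=T_A^K, \qquad \eta=T_B^K.$$
We describe a direction by its inverse slope $z \in \R \cup \{\infty\}$. Then $D\xi$ translates $z$ by $\pm t$, and $D\eta$ translates $1/z$ by $\pm t$. Let $\Delta_A=\{|z| \geq 2\}$ and $\Delta_B=\{|z| \leq \frac12\}$, which contain the directions of $A$ and $B$ respectively. For $n \neq 0$ we have
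\begin{equation} \label{eq:pingpong}
D\xi^n(\Delta_B) \subset \Delta_A, \qquad D\eta^n(\Delta_A) \subset \Delta_B.
\end{equation}
So $\xi$ and $\eta$ freely generate a free group.

Let $\mathcal{T}$ be the Bass--Serre tree of $\langle \xi \rangle * \langle \eta \rangle$. We label the vertex $h\langle \xi \rangle$ by the multicurve $hA$, and the vertex $h\langle \eta \rangle$ by $hB$. Each label consists of the cores of the cylinders of $q$ in one direction. The labels of two adjacent vertices fill $S$, and by Proposition \ref{prop:intersections}(2) each component of one meets each component of the other.

\subsection{Distances in the curve graph}

\begin{claim} \label{claim:largeproj}
Let $X,Y,Z$ be vertices of $\mathcal{T}$, with $Y$ strictly between $X$ and $Z$. Let $c,e,c'$ be components of their respective labels. Then these three curves pairwise intersect, and $d_e(c,c') \geq K-2$.
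\end{claim}
\begin{proof}
We induct on the distance from $X$ to $Z$. Both $c$ and $c'$ meet $e$, either by adjacency or by induction.

Translating, and exchanging the roles of $A$ and $B$ if necessary, we may assume that $Y=\langle \xi \rangle$ and that its neighbors towards $X$ and $Z$ are $\langle \eta \rangle$ and $\xi^n\langle \eta \rangle$, where $n \neq 0$. By \eqref{eq:pingpong}, the direction of $c$ lies in $\Delta_B$ and the direction of $c'$ lies in $D\xi^n(\Delta_B)$. So their inverse slopes differ by at least $t-1$.

Each of $c$ and $c'$ contains a segment that traverses the cylinder with core $e$. This cylinder has modulus $1/\mu$, so the two segments cross at least $(t-1)/\mu-1 \geq K-2$ times.

Extend the segments to lifts of $c$ and $c'$ in the annular cover. The crossings cannot be removed by a homotopy fixing endpoints, since transversely crossing lifts of closed geodesics to the CAT(0) universal cover meet once and have linked endpoints. This gives both $i(c,c')>0$ and $d_e(c,c') \geq K-2$.
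\end{proof}

\begin{claim} \label{claim:distance}
Let $X_0,\dots,X_n$ be a geodesic in $\mathcal{T}$, and let $c_j$ be a component of the label of $X_j$. Then the distance from $c_0$ to $c_n$ in the curve graph is at least $\frac{n-1}{3}-1$.
\end{claim}
\begin{proof}
Fix a geodesic from $c_0$ to $c_n$. By Claim \ref{claim:largeproj} and Theorem \ref{thm:bgi}, for each $0<j<n$ it has a vertex $v_j$ with $i(v_j,c_j)=0$. It suffices to show that $v_j \neq v_l$ when $l \geq j+3$.

Suppose $v_j=v_l=v$. The labels of $X_{j+1}$ and $X_{j+2}$ fill $S$, so $v$ meets some component $e$ of one of them. Then
$$K-2 \leq d_e(c_j,c_l) \leq d_e(c_j,v)+d_e(v,c_l) \leq 2,$$
which contradicts the choice of $K$.
\end{proof}

\subsection{Bounding the ratio}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $F \leq \Aff(q)$ be generated by
$$u=\xi\eta\xi^{-1}\eta^{-1} \qquad \text{and} \qquad v=\xi^{-1}\eta^{-1}\xi\eta.$$
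By Proposition \ref{prop:intersections}(1), $F \leq \I$. The words $u,u^{-1},v,v^{-1}$ begin with four different letters, so a reduced word in $u$ and $v$ is already reduced as a word in $\xi$ and $\eta$. In particular $F$ is free of rank two. As $\I/\J_k$ is nilpotent, $F \cap \J_k$ is nontrivial.

Each of these four words alternates between $\xi^{\pm1}$ and $\eta^{\pm1}$. It follows that a nontrivial element $f \in F$ is conjugate in $\langle \xi,\eta \rangle$ to
$$\xi^{n_1}\eta^{m_1} \cdots \xi^{n_r}\eta^{m_r}, \qquad r \geq 1, \quad n_j,m_j \in \{\pm1,\pm2\}.$$
This element translates a line in $\mathcal{T}$ by $2r$. Claim \ref{claim:distance}, applied to its powers, gives $\ell_C(f) \geq 2r/3$. In particular $f$ is pseudo-Anosov.

The derivative of each of the $2r$ factors has norm at most $1+2t$, so $\ell_T(f) \leq 2r\log(1+2t)$. Therefore
$$\frac{\ell_T(f)}{\ell_C(f)} \leq 3\log\big(1+8K(240g)^2\big).$$
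Since $K$ is independent of $g$ and $g \geq 2$, the right side is at most $C\log g$ for a universal constant $C$.
\end{proof}

\section{Density of axes} \label{sec:density}

In this section we prove Theorem \ref{thm:main}. We say that a subset of $\Mod(S)$ has \textbf{dense axes} if a dense set of points of $\Q$ lie on axes of its pseudo-Anosov elements.

\begin{lemma} \label{lemma:normal}
Let $N$ be a normal subgroup of $\Mod(S)$. Suppose that $D\Aff(q)$ is a lattice and that $N \cap \Aff(q)$ is infinite. Then $q$ is a limit of points of $\GL \cdot q$ that lie on axes of elements of $N$.
\end{lemma}
\begin{proof}
The group $D(N \cap \Aff(q))$ is an infinite normal subgroup of a lattice, so its limit set is the whole circle of directions. By \cite[Theorem 5.3.8]{Bea83}, it has hyperbolic elements whose eigendirections are arbitrarily close to the horizontal and the vertical. For such an element, a matrix $h$ close to the identity carries the eigendirections to the coordinate directions. Then $hq$ lies on the axis of the corresponding element of $N$.
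\end{proof}

Points with rational periods are dense in $\Q$. So \ref{Q:square} and Lemma \ref{lemma:normal} recover the well-known fact that $\Mod(S)$ has dense axes.

\subsection{Boxes} \label{subsec:boxes}

Take a period chart around a point $x_0+iy_0$ of $\Q$. Let $X$ and $Y$ be open balls centered at $x_0$ and $y_0$, such that the closure of $U=X+iY$ lies in the chart. On $\overline U$ the vertical foliation depends only on $x$ and the horizontal foliation only on $y$. We denote them by $V(x)$ and $H(y)$.

If $X$ is small enough, then for $x,x' \in \overline X$ we have $V(x)=cV(x')$ only when $x=cx'$. Indeed, comparing areas gives $c=\langle x,y_0 \rangle/\langle x',y_0 \rangle$, which is close to $1$. So $cx'+iy_0$ lies in the chart and has the same foliations as $x+iy_0$, and \ref{Q:unique} applies. The same holds for $Y$.

When $X$ and $Y$ are this small, we call $U$ a \textbf{box}. Boxes form a basis for the topology of $\Q$, and $\Gamma_\Q$ takes boxes to boxes.

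We write $\PV(U)$ and $\PV(\overline U)$ for the sets of projective classes of vertical foliations of points of $U$ and $\overline U$. We define $\PH(U)$ and $\PH(\overline U)$ using horizontal foliations. The set $\PV(\overline U)$ is homeomorphic to the set of rays through $\overline X$. Thus it is a closed ball of positive dimension, and $\PV(U)$ is the interior of that ball. Likewise for $\PH$.

\begin{defn}
A mapping class $\phi$ \textbf{connects} the box $U$ to the box $U'$ if
$$\phi\,\PV(\overline{U'}) \subset \PV(U) \qquad \text{and} \qquad \phi^{-1}\PH(\overline U) \subset \PH(U').$$
\end{defn}

If $\phi$ connects $U$ to $U'$ and $\phi'$ connects $U'$ to $U''$, then $\phi\phi'$ connects $U$ to $U''$.

\begin{lemma} \label{lemma:onestep}
If the axis of a pseudo-Anosov class $\psi$ meets $U \cap U'$, then some power of $\psi$ connects $U$ to $U'$.
\end{lemma}
\begin{proof}
Let $q=x+iy \in U \cap U'$ be on the axis. Inverting $\psi$ if necessary, we have $\psi q=\delta q$, where $\delta=\mathrm{diag}(\lambda,\lambda^{-1})$ and $\lambda>1$. So $R=\delta^{-1}\psi$ is a homeomorphism of $\Q$ fixing $q$. On the periods of paths that start at $q$, it acts by
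$$x'+iy' \longmapsto \lambda^{-1}\Psi x'+i\lambda\Psi y'.$$
Here $\Psi$ is the automorphism of $E_q$ induced by a lift of $\psi$ to $\widehat S$, the lift being chosen so that $\Psi x=\lambda x$ and $\Psi y=\lambda^{-1}y$.

By Theorem \ref{thm:dominant}, $\lambda$ is simple and strictly dominant on absolute cohomology. The additional eigenvalues on relative cohomology come from a permutation of finitely many points, so they are roots of unity. The hyperplane $E_0=\{e \in E_q : \langle e,y \rangle=0\}$ is $\Psi$-invariant and complementary to $x$. Hence the spectral radius of $\Psi$ on $E_0$ is less than $\lambda$.

Write $U'=X'+iY'$ and let $x' \in \overline{X'}$. Consider the path $x+s(x'-x)+iy$ in $\overline{U'}$, where $0 \leq s \leq 1$. Rescale each of its points horizontally to have the same area as $q$. We obtain a path $q_s$ in $\Q$ that starts at $q$ and has periods $x+e_s+iy$, where $e_s \in E_0$ is bounded independently of $s$ and $x'$.

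The path $R^nq_s$ starts at $q$ and has periods $x+\lambda^{-n}\Psi^ne_s+iy$. These converge uniformly to $x+iy$. A path is determined by its initial point and its periods, so $R^nq_s$ lies in $U$ for all large $n$, uniformly in $x'$. The vertical foliation of $R^nq_1$ is a multiple of $\psi^nV(x')$. Thus $\psi^n\PV(\overline{U'}) \subset \PV(U)$ for all large $n$.

The same argument for $R^{-1}$, with the roles of real and imaginary periods exchanged, gives $\psi^{-n}\PH(\overline U) \subset \PH(U')$ for all large $n$.
\end{proof}

\begin{lemma} \label{lemma:chain}
If a subgroup $N$ of $\Mod(S)$ has dense axes, then any box in $\Q$ is connected to any other by an element of $N$.
\end{lemma}
\begin{proof}
Since $\Q$ is connected, any two boxes are the ends of a finite sequence of boxes in which consecutive terms overlap. Each overlap meets the axis of an element of $N$. Apply Lemma \ref{lemma:onestep} to each overlap and take the product.
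\end{proof}

\subsection{Density of slit pillowcases}

\begin{prop} \label{prop:dense}
Rational slit pillowcases are dense in $\Q$.
\end{prop}
\begin{proof}
Let $q_0=x_0+iy_0 \in \Q$ be a slit pillowcase, which exists by Proposition \ref{prop:exist}. On a nearby surface with the same imaginary periods, the horizontal saddle connections of $q_0$ persist, remain horizontal, and have nearly the same lengths. So there is a box $U=X+iY$ centered at $q_0$ such that $x+iy_0$ is a slit pillowcase for every $x \in X$. It is rational when $x$ is a rational cohomology class.

Let $U'$ be any box. Since $\Mod(S)$ has dense axes, some $\phi$ connects $U$ to $U'$. There is then a point $q' \in U'$ whose horizontal foliation is a multiple of $\phi^{-1}H(q_0)$. The vertical foliation of $\phi q'$ is a multiple of $V(x)$ for some $x \in X$. By \ref{Q:unique},
$$q'=\phi^{-1}\delta(x+iy_0)$$
for some positive diagonal matrix $\delta$. If we replace $x$ by a nearby rational class, the right side remains in $U'$ and is a rational slit pillowcase.
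\end{proof}

\subsection{Closing up}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q$ be a rational slit pillowcase. The free group in Corollary \ref{cor:free} cannot inject into $\I/(\I \cap N)$, so $N \cap \Aff(q)$ is infinite. By \ref{Q:square}, Lemma \ref{lemma:normal} and Proposition \ref{prop:dense}, $N$ has dense axes.

Now let $U=X+iY$ be any box. By Lemma \ref{lemma:chain}, some $\phi \in N$ connects $U$ to $\gamma U$. The element $f=\phi\gamma$ of $N\gamma$ satisfies
$$f\,\PV(\overline U) \subset \PV(U) \qquad \text{and} \qquad f^{-1}\PH(\overline U) \subset \PH(U).$$
By the Brouwer fixed point theorem, there are $x \in X$ and $y \in Y$ such that $f$ fixes the projective classes of $V(x)$ and $H(y)$. These are the two foliations of the point $x+iy \in U$. Since $f$ preserves their intersection number,
$$fV(x)=\lambda V(x) \qquad \text{and} \qquad fH(y)=\lambda^{-1}H(y)$$
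for some $\lambda>0$.

If $\lambda=1$, then $f$ fixes $x+iy$ by \ref{Q:unique}, and so has finite order. This is impossible, because $f$ maps $\PV(\overline U)$ onto a proper subset of itself. Hence $\lambda \neq 1$, and $f$ is pseudo-Anosov with $x+iy$ on its axis.
\end{proof}

\subsection{Deriving the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:prongs}]
By \cite{MS93}, there is a non-orientable quadratic differential with zeros of orders $p_1-2,\dots,p_n-2$, unless $g=2$ and the list of prong numbers is $(6)$ or $(3,5)$. Outside these two cases, we apply Theorem \ref{thm:main} with $\gamma=1$. In these two cases no non-orientable differential exists, while a pseudo-Anosov class with orientable foliations does not lie in $\I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrices}]
If $q \in \Q$ lies on the axis of $f$, then $fq \in \GL \cdot q \subset \Q$, so $f \in \Gamma_\Q$. The converse is Theorem \ref{thm:main} with $N=\I$.
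\end{proof}

\section{Discussion and further questions} \label{sec:questions}

\subsection{Stretch factors}

The element $u$ in the proof of Theorem \ref{thm:ratio} shows that every non-orientable component meets the axis of a Torelli element with $\ell_T=O(\log g)$. When no singularity data are prescribed, there are pseudo-Anosov elements of $\I$ with $\ell_T$ bounded independently of $g$ \cite{FLM08}.

\begin{quest}
Is there a constant $C'$ such that every non-orientable component, in every genus, meets the axis of an element of $\I$ with $\ell_T \leq C'$?
\end{quest}

\subsection{Other normal subgroups}

The hypothesis on $N$ in Theorem \ref{thm:main} is used only to show that $N$ has dense axes. The statement about cosets follows for any subgroup with that property.

\begin{quest}
Which normal subgroups of $\Mod(S)$ have dense axes in every non-orientable component?
\end{quest}

\subsection{Punctured surfaces}

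We have treated only closed surfaces and differentials without poles. Lemma \ref{lemma:arcs} is a statement about the homology of $P$, whose interior contains no singularities. We therefore expect the method to apply to punctured surfaces as well, once a version of the Johnson filtration is fixed, but we have not carried this out.

\end{document}
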